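\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\For}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\His}{\mathcal H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bl}{\mathbf b}
\newcommand{\wh}{\mathbf w}
\newcommand{\bi}{\mathrm{bi}}
\newcommand{\pv}{\mathrm{pv}}
\newcommand{\lhs}{\mathrm{LHS}}
\newcommand{\rhs}{\mathrm{RHS}}

\begin{document}
\title{A necklace proof of Postnikov's identity and of Seo's formulas for labeled trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Postnikov's hook length identity by counting the ways to join a row of beads, one link at a time. When the row is bent into a necklace, every step has the same number of choices. The argument also gives a bijection between Seo's bicolored binary trees and bicolored forests, and it counts labeled $k$-ary trees, forests and plane forests by proper vertices.
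\end{abstract}

\section{Introduction}
In 2004 Postnikov (see~\cite{Po}) asked for a combinatorial proof of his identity
\begin{equation}\label{eqn:main}
2^n(n+1)^{n-1}=\sum_{T} n!\prod_{v\in V(T)}\left(1+\frac1{h(v)}\right),\qquad n\ge1 .
\end{equation}
Here $T$ runs through the unlabeled binary trees with $n$ vertices, and $h(v)$ is the number of vertices in the subtree rooted at $v$. For $n=3$, each of the four paths contributes $24$ and the remaining tree contributes $32$, for a total of $2^3\cdot4^2$. We write $\lhs_n$ and $\rhs_n$ for the two sides of~(\ref{eqn:main}).

Seo~\cite{Seo} answered the question with a bijection from a set $\D_n$ of bicolored binary trees to the set of bicolored forests, which is counted by Cayley's formula. The shortest earlier proof that we know is due to Chen and Yang~\cite{CY}. It matches a recurrence for the sum with Moon's recurrence for labeled trees, and it too ends with Cayley's formula. Seo also found polynomial generalizations of~(\ref{eqn:main}), using differential equations and Lagrange inversion. Other proofs and extensions of these appear in~\cite{DL,GS}, and bijective ones in~\cite{Liu,SS}.

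The proof given here counts a single set in two ways. Each summand of $\rhs_n$ counts a part of this set, and $\lhs_n$ comes from $n$ free choices among $2(n+1)$ possibilities, taken up to rotation. No enumeration of labeled trees is needed, and no other result is quoted.

Dividing by rotations is Pollak's device for counting parking functions (see~\cite{FR}). If our links are read as parking places, our process is a variant of parking in two directions. That idea goes back to Konheim and Weiss~\cite{KW}, and Nadeau~\cite{N} has developed it with both Pollak's argument and an encoding by binary trees. Merging blocks with weight equal to their total size is the rule of the additive coalescent, which Pitman~\cite{Pi} related to Cayley's formula and Chassaing and Louchard~\cite{CL} to parking on a circle. What we add is the observation that a suitable form of this process counts both sides of~(\ref{eqn:main}) directly, together with a weighted version that merges $k$ blocks at once.

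Section~\ref{sec:obj} contains the whole proof of~(\ref{eqn:main}). The other two sections recover the further results of~\cite{Seo}: a bijection from $\D_n$ to bicolored forests in section~\ref{sec:bij}, and the three generalized formulas in section~\ref{sec:gen}.

\section{One combinatorial object for $\lhs_n$ and $\rhs_n$}\label{sec:obj}
Place beads $0,1,\ldots,n$ in a row, with an open link between each two neighbors. A \emph{block} is a maximal run of beads joined by closed links, so at first every bead is a block. A \emph{step} closes one open link and marks one bead of the block so formed. A bead may be marked in several steps. A \emph{history} is a sequence of $n$ steps, and $\His_n$ is the set of histories.

\begin{lemma}\label{lem:lhs}
We have $|\His_n|=2^n(n+1)^{n-1}$.
\end{lemma}
\begin{proof}
Add an open link from bead $n$ to bead $0$, and make $n$ steps on the resulting necklace. Before each step there are at least two blocks. A step therefore amounts to marking any bead and closing one of the two open links at the ends of its block. So there are $(2(n+1))^n$ sequences of $n$ steps. Each leaves exactly one of the $n+1$ links open, and by rotation every link is left open equally often. The histories are the sequences that leave the added link open, so there are $(2(n+1))^n/(n+1)$ of them.
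\end{proof}

The link closed last in a history $H$ splits the row in two, and the earlier steps form a history $H'$ of the left part and a history $H''$ of the right part. The \emph{shape} of $H$ is the binary tree whose left and right subtrees are the shapes of $H'$ and $H''$. The history with no steps has the empty shape.

\begin{lemma}\label{lem:rhs}
If $T$ has $n$ vertices, the number $c(T)$ of histories of shape $T$ is $n!\prod_{v\in V(T)}(1+1/h(v))$.
\end{lemma}
\begin{proof}
This is clear for $n=0$. Otherwise let the subtrees $T'$ and $T''$ of the root have $i$ and $j$ vertices. To get a history of shape $T$, choose histories of shapes $T'$ and $T''$, interleave their steps in one of $\binom{n-1}{i}$ ways, and mark any of the $n+1$ beads at the last step. Hence
$$
\frac{c(T)}{n!}=\left(1+\frac1n\right)\frac{c(T')}{i!}\,\frac{c(T'')}{j!}\,.
$$
The root has $h=n$, so the claim follows by induction.
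\end{proof}

Summing Lemma~\ref{lem:rhs} over all shapes and comparing with Lemma~\ref{lem:lhs}, we obtain Postnikov's identity.

\begin{theorem}\label{thm:main}
For every $n\ge1$ we have $\lhs_n=|\His_n|=\rhs_n$.
\end{theorem}

\section{A bijection}\label{sec:bij}
All trees below are rooted, and $[n]=\{1,\ldots,n\}$. Following~\cite{Seo}, call a vertex of a labeled tree or forest \emph{proper} if it has no smaller descendant. Let $\For_n$ be the set of forests on $[n]$, and $\For_n^{\bi}$ the set of such forests with each vertex colored black ($\bl$) or white ($\wh$). Let $\D_n$ be the set of binary trees on $[n]$, colored in the same way, in which every white vertex is proper. We obtain a bijection from $\D_n$ to $\For_n^{\bi}$ by recording the choices made in the two proofs above.

Let $m_s\in\Z_{n+1}$ be the bead marked at step $s$ of $H\in\His_n$. Put $e_s=\bl$ if this bead lies to the left of the link being closed, and $e_s=\wh$ otherwise. Define
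$$
\kappa(H)=(e,d),\qquad e=(e_1,\ldots,e_n),\quad d=(m_2-m_1,\ldots,m_n-m_1).
$$
By the proof of Lemma~\ref{lem:lhs}, any pair $(e,d)$ determines a sequence of steps on the necklace up to rotation, and exactly one rotation of it is a history. Thus $\kappa$ is a bijection from $\His_n$ to $\{\bl,\wh\}^n\times\Z_{n+1}^{\,n-1}$. Let $\His_n^{\bl}$ be the set of histories with every $e_s=\bl$, and define $H^{\bl}\in\His_n^{\bl}$ to be the one with the same $d$ as $H$. Then
\begin{equation}\label{eqn:split}
H\longmapsto(e,H^{\bl})\quad\mbox{is a bijection from $\His_n$ to $\{\bl,\wh\}^n\times\His_n^{\bl}$.}
\end{equation}

Next, as in the proof of Lemma~\ref{lem:rhs}, a history with $n\ge1$ steps is the same as a quadruple $(r,S,H',H'')$ with
$$
0\le r\le n,\qquad S\subseteq[n-1],\qquad H'\in\His_{|S|},\qquad H''\in\His_{n-1-|S|}.
$$
Here $r$ is the bead marked last, $S$ is the set of times at which the steps of $H'$ are made, and the beads of $H''$ are renumbered from $0$. The last link joins beads $|S|$ and $|S|+1$, so $e_n=\bl$ exactly when $r\le|S|$.

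\begin{lemma}\label{lem:trees}
There are bijections $\delta:\His_n\to\D_n$ and $\psi:\His_n^{\bl}\to\For_n$.
\end{lemma}
\begin{proof}
We define both maps recursively, allowing any set $V$ of $n$ integers as labels. For $n=0$ the image is empty. Otherwise let $H=(r,S,H',H'')$.

If $r=0$, the root of $\delta(H)$ is $\min V$, colored white. If $r\ge1$, it is the $r$th smallest element of $V$, colored black. These are precisely the $n+1$ colored roots permitted in $\D_n$. Let $u_1<\cdots<u_{n-1}$ be the other labels. The left subtree is $\delta(H')$ on $\{u_s:s\in S\}$, and the right subtree is $\delta(H'')$ on the rest. Conversely, any permitted tree determines $r$ and $S$, and then $H'$ and $H''$ by induction.

For $\psi$, write $V=\{u_0<\cdots<u_{n-1}\}$ and $C=\{u_0\}\cup\{u_s:s\in S\}$. Since $0\le r\le|S|$, the set $C$ has an $(r+1)$st smallest element $v$. Make the roots of the forest $\psi(H')$ on $C\setminus\{v\}$ the children of $v$, and place the forest $\psi(H'')$ on $V\setminus C$ beside this tree. Conversely, in any forest on $V$ the component of $u_0$ determines $C$ and $v$, hence $S$ and $r$. Then $H'$ and $H''$ are determined by induction.
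\end{proof}

Lemma~\ref{lem:trees} and~(\ref{eqn:split}) together give the following result.

\begin{theorem}\label{thm:bij}
For $D\in\D_n$, let $H=\delta^{-1}(D)$, and color each vertex $s$ of the forest $\psi(H^{\bl})$ with the letter $e_s$ of $H$. This is a bijection from $\D_n$ to $\For_n^{\bi}$, and both sets have $\lhs_n=\rhs_n$ elements.
\end{theorem}

For example, let $D$ have black root $3$, black left child $1$ and white right child $2$. Then $H$ closes the links $01,23,12$ and marks the beads $1,2,3$, so $e=(\wh,\bl,\wh)$ and $d=(1,2)$. The history $H^{\bl}$ closes $01,12,23$ and marks $0,1,2$. The image of $D$ is the path $3,2,1$ rooted at $3$, in which only $2$ is black.

This map differs from the one in \cite[Theorem~4]{Seo}, which can be verified by the same kind of induction. Stated recursively, Seo's map treats a tree with root $v$ and subtrees $L,R$ as follows. If the least label lies in $R$, exchange $L$ and $R$ and color $v$ white. Then hang the image of $L$ below $v$ and place the image of $R$ beside it. To invert it, take $v$ to be the root of the component containing the least label; an exchange took place exactly when $v$ is white and is not that label.

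\section{Generalized formulas}\label{sec:gen}
We now merge several blocks at a time and replace the marks by weights. Fix $k\ge2$ and variables $t,x_1,\ldots,x_k$, and put $X=x_1+\cdots+x_k$.

\begin{lemma}\label{lem:gen}
Let $W_0=1$, and for $n\ge1$ let
\begin{equation}\label{eqn:rec}
W_n=\sum_{n_1+\cdots+n_k=n-1}\binom{n-1}{n_1,\ldots,n_k}
\Big(t+\sum_{j=1}^k x_jn_j\Big)\,W_{n_1}\cdots W_{n_k}.
\end{equation}
Then for $n\ge1$,
$$
W_n=t\prod_{i=1}^{n-1}\big(((k-1)i+1)\,t+(n-i)X\big).
$$
\end{lemma}
\begin{proof}
Take a row of $N=(k-1)n+1$ beads. A step now chooses $k$ consecutive blocks and closes the $k-1$ links between them. The \emph{rank} of a block is the number of steps used to build it, so a block of rank $m$ has $(k-1)m+1$ beads. A step merging blocks of ranks $n_1,\ldots,n_k$, in this order, has weight $t+\sum_j x_jn_j$. The weight of a sequence of steps is the product of their weights. Removing the last step shows that the total weight of all sequences of $n$ steps obeys~(\ref{eqn:rec}), so it equals $W_n$.

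Now add a link to form a necklace, and read the blocks clockwise. After $n$ steps exactly one of the $N$ links is open. Cutting there gives back a row, so the total weight on the necklace is $NW_n$.

When $i\ge1$ steps remain, the necklace has $(k-1)i+1\ge k$ blocks, whose ranks add up to $n-i$. There is one possible step starting at each block. (For $i=1$ these steps differ in the link that they leave open.) Among these steps, every block occurs exactly once in each of the $k$ positions. Their weights therefore add up to $((k-1)i+1)\,t+(n-i)X$, whatever the earlier steps were. Hence
$$
NW_n=\prod_{i=1}^{n}\big(((k-1)i+1)\,t+(n-i)X\big),
$$
and the factor with $i=n$ is $Nt$.
\end{proof}

A \emph{$k$-ary tree} is either empty or a root with a sequence of $k$ subtrees, each a $k$-ary tree. A \emph{plane forest} is a forest in which the roots, and the children of each vertex, are linearly ordered. Write $\pv$ for the number of proper vertices. Let $a_n(t)$, $f_n(t)$ and $p_n(t)$ be the sums of $t^{\pv}$ over the $k$-ary trees, the forests and the plane forests on $[n]$. All three equal $1$ for $n=0$.

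\begin{theorem}[Seo's formulas]
For $n\ge1$,
\begin{align*}
a_n(t)&=t\prod_{i=1}^{n-1}\big((ki-i+1)\,t+k(n-i)\big),\\
f_n(t)&=t\prod_{i=1}^{n-1}\big((i+1)\,t+(n-i)\big),\\
p_n(t)&=t\prod_{i=1}^{n-1}\big((2i+1)\,t+(n-i)\big).
\end{align*}
\end{theorem}
\begin{proof}
We remove a root, as in~\cite{Seo,GS}. A root is proper exactly when it is the least vertex of its tree. Choosing it among $m+1$ given labels thus contributes a factor $t+m$, and removing it does not affect whether any other vertex is proper.

In a $k$-ary tree, choose the root and then distribute the other $n-1$ labels among subtrees of sizes $n_1,\ldots,n_k$. The root contributes $t+n_1+\cdots+n_k$. This gives~(\ref{eqn:rec}) with every $x_j=1$.

In a forest, choose the $n_1$ other labels in the tree containing $1$ and the $n_2$ labels outside it. The root of that tree contributes $t+n_1$. There remain a forest of size $n_1$ below this root and a forest of size $n_2$ beside it. This gives~(\ref{eqn:rec}) with $k=2$ and $(x_1,x_2)=(1,0)$.

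In a plane forest, do the same, but separate the $n_2$ labels in earlier trees from the $n_3$ labels in later trees. This gives~(\ref{eqn:rec}) with $k=3$ and $(x_1,x_2,x_3)=(1,0,0)$.

In each case Lemma~\ref{lem:gen} yields the stated product.
\end{proof}

Choosing a root in the same way shows that the sums of $t^{\pv}$ over trees and over plane trees on $[n+1]$ are $(t+n)f_n(t)$ and $(t+n)p_n(t)$.

\end{document}
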